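\documentclass[11pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Gaussian fluctuations of GUE eigenvalues]{A short proof of the Gaussian fluctuations of GUE eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gustavsson showed that the $k$th eigenvalue of an $n\times n$ GUE matrix is
asymptotically normal when $\min(k,n-k)\to\infty$, and he found the joint limit
law of several such eigenvalues. We give an elementary proof which treats the
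bulk and the edges together. It rests on an exact expression for the Hermite
kernel through one complex function, which solves a first order differential
equation. The only asymptotic formula we import is Wallis'.

We also show that the explicit centering in the original edge theorems needs a
restriction on $k$, and we determine that restriction exactly.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A matrix from the Gaussian unitary ensemble (GUE) is a random Hermitian
$n\times n$ matrix $H$ with density proportional to $e^{-\tr H^2}$. We write
$x_1<\dots<x_n$ for its eigenvalues. Let $\psi_j(x)=h_j(x)e^{-x^2/2}$ be the
orthonormal Hermite functions. Listed in random order, the eigenvalues have
density $\frac1{n!}(\det[\psi_{j-1}(y_i)]_{i,j=1}^n)^2$. They therefore form a
determinantal process whose kernel is the projection kernel
\begin{equation}\label{CD}
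K(x,y)=\sum_{j=0}^{n-1}\psi_j(x)\psi_j(y)
=\sqrt{\frac n2}\;\frac{\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)}{x-y}.
\end{equation}
Beyond this, we need only the following identities for the Hermite functions:
\begin{gather}
\psi_n'=-x\psi_n+\sqrt{2n}\,\psi_{n-1},\qquad
\psi_{n-1}'=x\psi_{n-1}-\sqrt{2n}\,\psi_n,\label{ladder}\\
\psi_{2j+1}(0)=0,\qquad \psi_{2j}(0)^2=\pi^{-1/2}4^{-j}\binom{2j}{j}.\label{zero}
\end{gather}
See \cite{me} and \cite[Section 5.5]{sz} for these textbook facts.

Let $G(t)=\frac2\pi\int_{-1}^t\sqrt{1-y^2}\ud y$ be the distribution function of
the semicircle law. For real $s\in(0,n)$ put
\[
\gamma_s=\sqrt{2n}\,G^{-1}(s/n),\qquad \hat s=\min(s,n-s).
\]
Our aim is a short proof of the next two theorems. They collect Theorems
1.1--1.4 of Gustavsson \cite{gu}, with a correction that is explained in
Remark 1. Limits are taken as $n\to\infty$. The indices $k$ and $k_i$ depend on
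$n$, and $m\ge1$ is fixed.

\begin{theorem}[The bulk]\label{bulk}
Suppose that each $k_i/n$, $1\le i\le m$, has a limit in $(0,1)$, and that
$k_i-k_{i+1}=n^{\eta_i+o(1)}$ with $0<\eta_i\le1$ for $i<m$. Let
$t_i=G^{-1}(k_i/n)$. Then, in distribution,
\[
\left(\frac{x_{k_i}-t_i\sqrt{2n}}
{\big(\frac{\log n}{4(1-t_i^2)n}\big)^{1/2}}\right)_{i=1}^m
\longrightarrow \mathrm N(0,\Lambda),
\]
where $\Lambda_{ii}=1$ and $\Lambda_{ij}=1-\max_{i\le l<j}\eta_l$ for $i<j$.
\end{theorem}

\begin{theorem}[The edge]\label{edge}
Put
\[
Z_k=\frac{x_{n-k}-\gamma_{n-k}}{\tau_k},\qquad
\tau_k=\left(\frac{\log k}{(12\pi)^{2/3}n^{1/3}k^{2/3}}\right)^{1/2}.
\]
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $k/n\to0$, then $Z_k\to\mathrm N(0,1)$ in
distribution.
\item[(b)] Let $k_1=n^{\kappa+o(1)}$ with $0<\kappa<1$, and
$k_{i+1}-k_i=n^{\eta_i+o(1)}$ with $0<\eta_i<\kappa$ for $i<m$. Then
$(Z_{k_i})_{i=1}^m\to\mathrm N(0,\Lambda)$ in distribution, where
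$\Lambda_{ii}=1$ and $\Lambda_{ij}=1-\kappa^{-1}\max_{i\le l<j}\eta_l$ for $i<j$.
\item[(c)] These limits remain valid with $\gamma_{n-k}$ replaced by
\[
\mu_k=\sqrt{2n}\left(1-\Big(\frac{3\pi k}{4\sqrt2\,n}\Big)^{2/3}\right)
\]
if and only if $k^{5/3}=o(n^{2/3}\sqrt{\log k})$ for each index $k$ involved.
\end{enumerate}
\end{theorem}

\emph{Remark 1.} In the arXiv text of \cite{gu} the edge theorems are centered at
$\mu_k$, without the restriction in (c). In that form they fail, for instance
when $k=\lfloor\sqrt n\rfloor$. The cause is a term of order $n(1-t)^{5/2}$
missing from Lemma 2.2 there. Theorem \ref{edge} gives the printed statements
whenever they are true, and gives the correct centering in the whole range. The
threshold exponent $2/5$ occurs for the same reason in the remark after
Theorem 2.1 of \cite{bey}.

\medskip
Both theorems are cases of one statement. Define
\[
\sigma_k=\left(\frac{\log\hat k}{2(2n-\gamma_k^2)}\right)^{1/2},\qquad
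\ell(s,t)=\log^+\frac{\min(\hat s,\hat t\,)}{1+|s-t|},
\]
where $\log^+=\max(\log,0)$.

\begin{theorem}[The whole spectrum]\label{main}
Suppose that $\hat k_i\to\infty$ for $1\le i\le m$ and that the limits
\[
\Lambda_{ij}=\lim_{n\to\infty}
\frac{\ell(k_i,k_j)}{(\log\hat k_i\,\log\hat k_j)^{1/2}}
\]
exist (for $i=j$ the ratio equals $1$). Then
$\big((x_{k_i}-\gamma_{k_i})/\sigma_{k_i}\big)_{i=1}^m\to\mathrm N(0,\Lambda)$ in
distribution.
\end{theorem}

\emph{Remark 2.} We keep Gustavsson's reduction to the mean and covariance of
eigenvalue counts. Most of the work in \cite{gu} lies in computing these. It uses
the Riemann--Hilbert asymptotics of \cite{dkmvz,em}, in four regimes, and then
separate calculations for the bulk and the edge. We replace this by the exact
formulas of Lemma \ref{exact} and integration by parts. No Airy function appears,
and the Hermite functions are never estimated at or beyond their turning points.
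Those regions hold $\cO(1)$ eigenvalues on average, so they can be discarded.

\medskip
\emph{Remark 3.} Several other approaches are known. Bourgade, Mody and Pain
\cite{bmp} use loop equations and an optimal local law to treat general
$\beta$-ensembles. They already have a single covariance formula for bulk and
edge, like that of Theorem \ref{main}. Their normalization is by $\sqrt{\log n}$,
so the limit degenerates when $\hat k=n^{o(1)}$. Eigenvalue counts have also been
studied through Hankel determinants with Fisher--Hartwig singularities \cite{ch},
the tridiagonal model \cite{lp} and semiclassical analysis \cite{dl}; a physical
derivation of their covariance is given in \cite{slms}. The rigorous works cover
more general models and use much heavier tools. Our argument is specific to the
GUE.

\medskip
\emph{Remark 4.} The function $z$ of Section \ref{exp} is a version of the
classical Pr\"ufer, or Liouville--Green, substitution. Lemma \ref{mean} is due to
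G\"otze and Tikhomirov \cite{gt}, who also argue from a differential equation.
Lemma \ref{clt} is a variant of the theorem of Costin--Lebowitz and Soshnikov
\cite{cl,so}, and controlling a Laplace transform by the Hilbert--Schmidt norm of
a commutator is an idea found in \cite{bd}. We prove both lemmas in full.

\section{Proof of Theorem \ref{main}}

Write
\[
S(f)=\sum_{j=1}^nf(x_j),\qquad N_s=\#\{j: x_j\le\gamma_s\}.
\]
We use three lemmas, which are proved in the appendix, Section \ref{exp} and
Section \ref{var}, respectively. The constants in the last two are absolute.

\begin{lemma}\label{clt}
Let $f_n:\R\to\R$ be measurable, with $\sup|f_n|\to0$ and
$\var S(f_n)\to V\in[0,\infty)$. Then $S(f_n)-\E S(f_n)\to\mathrm N(0,V)$ in
distribution.
\end{lemma}

\begin{lemma}\label{mean}
For real $s\in[1,n-1]$ we have $\E N_s=s+\cO(1)$.
\end{lemma}

\begin{lemma}\label{covar}
For real $s,t\in[1,n-1]$ we have
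\[
\cov(N_s,N_t)=\frac{\ell(s,t)}{2\pi^2}+\cO(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v_i=(\log\hat k_i/(2\pi^2))^{1/2}$, so that $v_i\to\infty$ and
$v_i=o(\hat k_i)$. The derivative of $\gamma_s$ in $s$ is
$\gamma_s'=\pi(2n-\gamma_s^2)^{-1/2}$. Thus $\sigma_{k_i}=v_i\gamma_{k_i}'$. Since
the semicircle density decreases towards the edges,
\[
\pi\hat s\le(\sqrt{2n}-|\gamma_s|)(2n-\gamma_s^2)^{1/2}
\le\frac{(2n-\gamma_s^2)^{3/2}}{\sqrt{2n}},
\]
and so $|(\log\gamma_s')'|=\pi|\gamma_s|(2n-\gamma_s^2)^{-3/2}\le1/\hat s$. It
follows that $\gamma_s'/\gamma_{k_i}'\to1$ uniformly for $s=k_i+\cO(v_i)$. Given
$\xi_1,\dots,\xi_m\in\R$, we can therefore write
\[
\gamma_{k_i}+\xi_i\sigma_{k_i}=\gamma_{s_i},\qquad s_i=k_i+(\xi_i+o(1))v_i .
\]
Put $Y_i=(\E N_{s_i}-N_{s_i})/v_i$. By Lemma \ref{mean},
\begin{equation}\label{invert}
\frac{x_{k_i}-\gamma_{k_i}}{\sigma_{k_i}}\le\xi_i
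\iff N_{s_i}\ge k_i
\iff Y_i\le\frac{\E N_{s_i}-k_i}{v_i}=\xi_i+o(1).
\end{equation}
The function $\ell$ is $2$-Lipschitz in each variable on $[1,n-1]$, so Lemma
\ref{covar} gives
\[
\cov(Y_i,Y_j)=\frac{\ell(k_i,k_j)+\cO(v_i+v_j)}{2\pi^2v_iv_j}
\longrightarrow\Lambda_{ij}.
\]
Every fixed linear combination of the $Y_i$ has the form $S(f_n)-\E S(f_n)$ with
$\sup|f_n|\to0$. By Lemma \ref{clt} and the Cram\'er--Wold device,
$(Y_i)\to\mathrm N(0,\Lambda)$. The limit has a continuous distribution function
because $\Lambda_{ii}=1$. The theorem now follows from \eqref{invert}.
\end{proof}

\section{Proofs of Theorems \ref{bulk} and \ref{edge}}

In Theorems \ref{bulk} and \ref{edge}(b) the hypothesis on the gaps gives
\begin{equation}\label{gaps}
\log(1+|k_i-k_j|)=\Big(\max_{i\le l<j}\eta_l+o(1)\Big)\log n,\qquad i<j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bulk}]
Here $\log\hat k_i=\log n+\cO(1)$ and $2(2n-\gamma_{k_i}^2)=4(1-t_i^2)n$. Apply
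Theorem \ref{main} and \eqref{gaps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Write $\gamma_{n-k}=\sqrt{2n}(1-u)$ and $\mu_k=\sqrt{2n}(1-u_0)$. Then $u\to0$ and
\[
\frac kn=\frac2\pi\int_0^u\sqrt{y(2-y)}\ud y
=\frac{4\sqrt2}{3\pi}u^{3/2}\Big(1-\frac{3u}{20}+\cO(u^2)\Big),
\]
whence $u_0=u-u^2/10+\cO(u^3)$. We have
\[
\sigma_{n-k}^2=\frac{\log k}{4nu(2-u)},\qquad \tau_k^2=\frac{\log k}{8nu_0},
\]
so $\sigma_{n-k}/\tau_k\to1$, and Theorem \ref{main} gives (a). It also gives (b),
by \eqref{gaps} and $\log k_i=(\kappa+o(1))\log n$. Finally,
\[
\frac{\mu_k-\gamma_{n-k}}{\tau_k}
=\Big(\frac25+o(1)\Big)\frac{nu_0^{5/2}}{\sqrt{\log k}},
\]
and $nu_0^{5/2}$ is a constant multiple of $k^{5/3}n^{-2/3}$. A deterministic
shift preserves the limit law exactly when it tends to zero. This proves (c).
\end{proof}

\section{The expected number of eigenvalues in a half-line}\label{exp}

In this section and the next, $n\ge2$ and all implied constants are absolute. Put
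$R=\sqrt{2n}$ and substitute $x=-R\cos\theta$, $0<\theta<\pi$. The kernel becomes
\[
L(\alpha,\beta)=R\sqrt{\sin\alpha\sin\beta}\;K(-R\cos\alpha,-R\cos\beta).
\]
Let
\[
\Phi(\theta)=nG(-\cos\theta)=\frac{2n}\pi\int_0^\theta\sin^2\alpha\ud\alpha,
\qquad \theta_s=\Phi^{-1}(s),
\]
so that $\gamma_s=-R\cos\theta_s$. With $p=\psi_{n-1}-\psi_n$ and
$q=\psi_{n-1}+\psi_n$, define
\[
z(\theta)=\frac{\sqrt{\pi R}}2
\left(\sqrt{\tan\tfrac\theta2}\;p(x)+i\sqrt{\cot\tfrac\theta2}\;q(x)\right),
\qquad \rho=|z|^2,\qquad w=z^2 .
\]

\begin{lemma}\label{exact}
The function $z$ satisfies
\begin{equation}\label{ode}
z'=i\pi\Phi'z+\frac{\bar z}{2\sin\theta}.
\end{equation}
Moreover $L(\theta,\theta)=\Phi'(\theta)\rho(\theta)$, and for $\alpha\ne\beta$
\begin{equation}\label{kernel}
2\pi L(\alpha,\beta)=
\frac{\im\big(\overline{z(\alpha)}z(\beta)\big)}{\sin\frac{\beta-\alpha}2}
+\frac{\im\big(z(\alpha)z(\beta)\big)}{\sin\frac{\beta+\alpha}2}.
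\end{equation}
\end{lemma}

\begin{proof}
In terms of $p$ and $q$, formulas \eqref{ladder} and \eqref{CD} read
\[
p'=-(R-x)q,\qquad q'=(R+x)p,\qquad
K(x,y)=\frac R4\,\frac{p(x)q(y)-q(x)p(y)}{y-x}.
\]
Write $z=A+iB$. We have $\mathrm dx/\mathrm d\theta=R\sin\theta$,
$R+x=R\sin\theta\tan\frac\theta2$ and $R-x=R\sin\theta\cot\frac\theta2$. Hence
\[
A'=\frac A{2\sin\theta}-R^2\sin^2\theta\,B,\qquad
B'=-\frac B{2\sin\theta}+R^2\sin^2\theta\,A .
\]
This is \eqref{ode}, because $R^2\sin^2\theta=\pi\Phi'$. The same relations turn
$K(x,x)=\frac R4((R+x)p^2+(R-x)q^2)$ into $L(\theta,\theta)=\Phi'\rho$. Next,
\[
\sqrt{R\sin\theta}\;p=\sqrt{8/\pi}\,A\cos\tfrac\theta2,\qquad
\sqrt{R\sin\theta}\;q=\sqrt{8/\pi}\,B\sin\tfrac\theta2 .
\]
With $D_\pm=\sin\frac{\beta\pm\alpha}2$ we have $\cos\alpha-\cos\beta=2D_+D_-$, and
the addition formula for the sine gives
\[
L(\alpha,\beta)=
\frac{(D_++D_-)A(\alpha)B(\beta)-(D_+-D_-)B(\alpha)A(\beta)}{2\pi D_+D_-}.
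\]
This is \eqref{kernel}.
\end{proof}

Thus $\rho$ is exactly the ratio of the mean eigenvalue density to its semicircle
approximation. By \eqref{ode}, $\rho'=\re w/\sin\theta$ and
$w'=2\pi i\Phi'w+\rho/\sin\theta$. Consequently
\begin{equation}\label{two}
\rho'=\eps\im w',\qquad w=\frac{w'}{2\pi i\Phi'}+i\eps\rho,
\qquad\text{where }\eps(\theta)=\frac1{4n\sin^3\theta}.
\end{equation}
The substitution $\sin\alpha=y\sin\theta$ in the integral defining $\Phi$ gives,
for $\theta\le\pi/2$,
\begin{equation}\label{mono}
\eps(\theta)\Phi(\theta)=\frac1{2\pi}\int_0^1
\frac{y^2\ud y}{\sqrt{1-y^2\sin^2\theta}}\le\frac18 ,
\end{equation}
and shows that $\eps\Phi$ is increasing on $(0,\pi/2]$.

All oscillatory integrals will be estimated by one inequality. If $h\ge0$ is
monotone, $F$ is complex valued, and both are $C^1$ on a compact interval, then
integration by parts over that interval gives
\begin{equation}\label{parts}
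\Big|\int hF'\Big|\le2\max h\cdot\max|F|.
\end{equation}

\begin{lemma}\label{amp}
On $J=[\theta_1,\theta_{n-1}]$ we have $\eps\le1/8$ and $\rho=1+\cO(\eps)$. In
particular, $z$ and $w$ are $\cO(1)$ on $J$.
\end{lemma}

\begin{proof}
Since $K(x,x)$ is even, $\rho$ is symmetric about $\pi/2$, as are $\eps$ and $J$.
So it is enough to work on $[\theta_1,\pi/2]$. There $\eps$ is decreasing, and
$\eps\le1/8$ by \eqref{mono}. With $j=\lfloor n/2\rfloor$, \eqref{zero} and
Wallis' formula give
\[
\rho(\pi/2)=\sqrt{\frac{\pi n}2}\;4^{-j}\binom{2j}j=1+\cO(1/n).
\]
Let $M$ be the maximum of $\rho=|w|$ on $[\theta_1,\pi/2]$. By \eqref{two} and
\eqref{parts},
\[
|\rho(\theta)-\rho(\pi/2)|\le2M\eps(\theta)\le M/4 .
\]
Hence $M\le\frac43\rho(\pi/2)=\cO(1)$. The first of these two inequalities now
proves the claim, as $1/n\le4\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mean}]
The symmetry $x\mapsto-x$ gives $\E N_s+\E N_{n-s}=n$. So $\E N_{n/2}=n/2$, and we
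may assume $s\le n/2$. By Lemma \ref{exact} and \eqref{two},
\[
s-\E N_s=\int_{\theta_s}^{\pi/2}\Phi'(\rho-1)\ud\theta
=\Big[\Phi(\rho-1)\Big]_{\theta_s}^{\pi/2}
-\int_{\theta_s}^{\pi/2}\eps\Phi\,\im w'\ud\theta .
\]
The boundary terms are $\cO(1)$ by Lemma \ref{amp} and \eqref{mono}. The last
integral is $\cO(1)$ by \eqref{parts} with $h=\eps\Phi$.
\end{proof}

\section{The covariance of the numbers of eigenvalues in two half-lines}\label{var}

We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

\begin{proof}[Proof of Lemma \ref{covar}]
Both the covariance and $\ell$ are invariant under $(s,t)\mapsto(t,s)$ and
$(s,t)\mapsto(n-s,n-t)$. We may thus assume $s\le t\le n-s$, so that
$\min(\hat s,\hat t\,)=s$. Polarizing the variance formula \eqref{varf} of the
appendix gives
\[
\cov(N_s,N_t)=\int_{-\infty}^{\gamma_s}\int_{\gamma_t}^\infty K(x,y)^2\ud y\ud x .
\]

\emph{Step 1: removing three strips.} Since $\int K(x,y)^2\ud y=K(x,x)$, the
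integral of $K^2$ over $U\times\R$ or $\R\times U$ is the expected number of
eigenvalues in $U$. In particular $0\le\cov(N_s,N_t)\le\E N_s$, and Lemma
\ref{mean} settles the case of bounded $s$. From now on $s$ exceeds a large
absolute constant. By Lemma \ref{mean} again, each of the strips
\[
x<\gamma_1,\qquad \gamma_t<y<\gamma_{t+1},\qquad y>\gamma_{n-1}
\]
contributes $\cO(1)$. With $a=\theta_s\le\pi/2$ and $b=\theta_{t+1}$ we obtain
\begin{equation}\label{rect}
\cov(N_s,N_t)=\int_{\theta_1}^a\int_b^{\theta_{n-1}}
L(\alpha,\beta)^2\ud\beta\ud\alpha+\cO(1).
\end{equation}

\emph{Step 2: reduction to a triangle.} On $(0,3\pi/4]$ we have
$\sin\theta\asymp\theta$, $\Phi\asymp n\theta^3$ and $n-\Phi\asymp n$. Hence, on
$I=[a/2,3a/2]$,
\begin{equation}\label{scales}
\sin\theta\asymp a,\qquad \Phi\asymp s,\qquad \Phi'\asymp s/a,\qquad
\eps\asymp1/s,
\end{equation}
and $I\subset J$ because $s$ is large.

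Put $r=\beta-\alpha$ and $d=b-a$. For $0<\alpha<\beta<\pi$ we have
$\sin\frac{\beta+\alpha}2\ge\sin\frac r2\ge r/\pi$. So $L=\cO(1/r)$ in
\eqref{rect}, by \eqref{kernel} and Lemma \ref{amp}. The region $r\ge a/2$
therefore contributes $\cO\big(a\int_{a/2}^\infty r^{-2}\ud r\big)=\cO(1)$.

If $d\ge a/2$, this region is the whole rectangle. In that case
$1+t-s\ge\Phi(3a/2)-\Phi(a)\asymp s$, so $\ell(s,t)=\cO(1)$ and we are done. If
$d<a/2$, then
\begin{equation}\label{dist}
1\le1+t-s=\Phi(b)-\Phi(a)\asymp sd/a,
\end{equation}
and what remains of the rectangle is the triangle
\[
T=\{(\alpha,\beta):\ \alpha\le a,\ \beta\ge b,\ r\le a/2\}\subset I\times I .
\]

\emph{Step 3: the integral over $T$.} On $T$, \eqref{kernel} and \eqref{scales}
give
\[
\pi L(\alpha,\beta)=\frac{\im\big(\overline{z(\alpha)}z(\beta)\big)}r
+\cO\Big(\frac1a\Big).
\]
Also $\rho(\alpha)\rho(\beta)=1+\cO(1/s)=1+\cO(r/a)$, by Lemma \ref{amp},
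\eqref{dist} and $r\ge d$. Squaring, and using $2(\im\zeta)^2=|\zeta|^2-\re\zeta^2$,
we get
\begin{equation}\label{square}
2\pi^2L(\alpha,\beta)^2=\frac1{r^2}
-\frac{\re\big(\overline{w(\alpha)}w(\beta)\big)}{r^2}+\cO\Big(\frac1{ar}\Big).
\end{equation}
For fixed $r\in[d,a/2]$ the variable $\alpha$ runs over an interval of length
$r-d$. So the error term integrates to $\cO(1)$, and the first term integrates to
\[
\int_d^{a/2}\frac{r-d}{r^2}\ud r=\log\frac ad+\cO(1)=\ell(s,t)+\cO(1).
\]
The last equality follows from \eqref{dist} and $a/d>2$.

For the middle term let $W(\beta)=\int_b^\beta w\ud\theta$. The function $1/\Phi'$
is monotone on each side of $\pi/2$. Thus the second identity in \eqref{two},
together with \eqref{parts} and \eqref{scales}, gives $W=\cO(a/s)$ on $I$. Applying
\eqref{parts} once more,
\[
\int_b^{\alpha+a/2}\frac{W'(\beta)}{(\beta-\alpha)^2}\ud\beta
=\cO\Big(\frac a{s(b-\alpha)^2}\Big),\qquad b-\frac a2\le\alpha\le a .
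\]
Multiply by the bounded function $\overline{w(\alpha)}$ and integrate in $\alpha$.
The result is $\cO(a/(sd))$, which is $\cO(1)$ by \eqref{dist}. So
\eqref{square} integrates over $T$ to $\ell(s,t)+\cO(1)$, as required.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A: The variance of a linear statistic}
Let $P$ be the orthogonal projection on $L^2(\R)$ with kernel $K$, and let
$Q=1-P$. A bounded real function $f$ acts by multiplication, and $\|\cdot\|_2$ is
the Hilbert--Schmidt norm. The first two correlation functions are $K(x,x)$ and
$K(x,x)K(y,y)-K(x,y)^2$. Hence $\E S(f)=\tr PfP$ and
\[
\var S(f)=\int f(x)^2K(x,x)\ud x-\iint f(x)f(y)K(x,y)^2\ud x\ud y .
\]
The right side equals $\tr(Pf^2P-PfPfP)$. Using also
$K(x,x)=\int K(x,y)^2\ud y$, we obtain the two expressions
\begin{equation}\label{varf}
\var S(f)=\|PfQ\|_2^2=\frac12\iint(f(x)-f(y))^2K(x,y)^2\ud x\ud y .
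\end{equation}

\subsection*{B: The central limit theorem}

\begin{proof}[Proof of Lemma \ref{clt}]
Write $f=f_n$. All estimates below are uniform for $\lambda$ in a bounded real
interval. Expanding the two determinants in the eigenvalue density
(Andr\'eief's identity) gives
\[
\E e^{\lambda S(f)}=\det\Big[\int e^{\lambda f}\psi_i\psi_j\ud x\Big]_{i,j=0}^{n-1}
=\det M_\lambda,
\]
where $M_\lambda=Pe^{\lambda f}P$ acts on the range of $P$. Its derivative in
$\lambda$ is $Pe^{\lambda f}(P+Q)fP=M_\lambda PfP+Pe^{\lambda f}QfP$. Therefore
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm d\lambda}\log\E e^{\lambda(S(f)-\E S(f))}
=\tr\big(M_\lambda^{-1}\cdot Pe^{\lambda f}Q\cdot QfP\big).
\end{equation}
Since $\sup|f|\to0$, we have $\|M_\lambda^{-1}-1\|\to0$ in operator norm. For the
same reason $g=e^{\lambda f}-\lambda f$ satisfies
$|g(x)-g(y)|\le o(1)|f(x)-f(y)|$, uniformly in $x$ and $y$. By \eqref{varf},
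\[
\|Pe^{\lambda f}Q-\lambda PfQ\|_2=\|PgQ\|_2\le o(1)\|PfQ\|_2\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, the right side of \eqref{deriv} is thus
$\lambda\|PfQ\|_2^2+o(1)=\lambda V+o(1)$. Integrating from $0$ gives
$\E e^{\lambda(S(f)-\E S(f))}\to e^{\lambda^2V/2}$ for every real $\lambda$, which
implies convergence in distribution.
\end{proof}

\end{document}
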